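\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Dm}{\mathcal D_m}
\newcommand{\f}{\mathbf f}
\newcommand{\s}{\mathbf s}
\newcommand{\Y}{\mathcal Y}

\title{Singular value decomposition for the cone-beam transform
of tensor fields in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} ---
We find the singular value decomposition (SVD) of the cone-beam transform $\Dm$
of symmetric tensor fields in the unit ball of $\mathbb R^d$, for every $d\ge3$,
every rank $m$ and every weight $(1-|x|^2)^\gamma$, $\gamma>-1$. The singular
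fields are solenoidal polynomials, and the squared singular values are the
eigenvalues of explicit matrices of order at most $[m/2]+1$. This gives an
inversion formula and determines each singular value up to a uniformly bounded
factor. The reduction is optimal: for $\gamma=0$ the normalized matrices are
rational, and infinitely many of their characteristic polynomials have Galois
group $S_{[m/2]+1}$. Thus a formula in radicals for all singular values, which
exists for every rank in the plane, exists in dimension $d\ge3$ exactly when
$m\le7$.}

\section{Introduction}

Tensor tomography seeks a symmetric tensor field from its longitudinal integrals
along lines. Rank one occurs in Doppler tomography, and ranks two and four occur
in travel time problems; see \cite{Sh}. The data determine only the solenoidal
part of the field. An SVD reconstructs this part and shows how stably each of its
components can be recovered.

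For the unit disc and any rank, the SVD was found by Kazantsev and Bukhgeim
\cite[Theorem 3]{KB}. Later work in two dimensions treats functions on discs of
constant curvature \cite{MM}, weighted transforms of functions \cite{MMZ}, and
the range of weighted transforms of tensor fields \cite{KM}.

In higher dimensions the scalar case is due to Maass \cite{Ma}. Cone-beam
versions are given in \cite{K15} for $d=3$ and in \cite{QHL} for odd $d$; the
latter paper also bounds the singular values. Kazantsev \cite{K21} found the SVD
for vector fields in $\mathbb R^3$, for which polynomial bases had been built in
\cite{DKS}. For rank two in $\mathbb R^3$ an SVD is known for a different
operator, which integrates over planes \cite{Po}. Sharp Sobolev stability
estimates are known in all ranks, see for instance \cite{PS}, but we know of no
SVD of the ray transform with $d\ge3$ and $m\ge2$.

Here we obtain the SVD for all dimensions, ranks and Gegenbauer weights
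(Theorem \ref{svd}), with a two-sided estimate of every singular value
(Theorem \ref{size}). The new difficulty for $d\ge3$ and $m\ge2$ is that the
polynomial degree and the rotation type no longer determine a singular field.
An eigenvalue problem of order at most $[m/2]+1$ remains. We write it down
explicitly and prove that it cannot be reduced further (Theorem \ref{galois}).

Section 2 states the problem and Section 3 collects classical facts. Section 4
studies harmonic polynomials in two vector variables and the transform of
orthogonal polynomials. Section 5 contains the solenoidal basis, the SVD and
examples. Sections 6 and 7 treat the size and the algebraic degree of the
singular values.

\section{Formulation of the problem}

Fix $d\ge3$, $m\ge0$ and $\gamma>-1$. Let $\B$ and $\Sp$ be the open unit ball and
the unit sphere of $\mathbb R^d$, and let $w(x)=(1-|x|^2)^\gamma$. A real symmetric
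tensor field $\f$ of rank $m$ is identified with the function
$\f(x,\theta)=\sum f_{i_1\dots i_m}(x)\theta_{i_1}\cdots\theta_{i_m}$. The object
space $\mathbf L_2$ has the norm
\[
\|\f\|^2=\int_\B|\f|^2w\,dx,\qquad |\f|^2=\sum f_{i_1\dots i_m}^2 .
\]
A field is \emph{solenoidal} if its divergence vanishes in $\B$ in the sense of
distributions; for $m=0$ every field is solenoidal. The \emph{cone-beam
transform} is
\begin{equation}\label{D}
[\Dm\f](\beta,\theta)=\int_0^{2\beta\cdot\theta}(w\f)(\beta-t\theta,\theta)\,dt,
\qquad \beta,\theta\in\Sp,
\end{equation}
where the integral is oriented. The data space is
$L_2(\Sp\times\Sp,|\beta\cdot\theta|^{-2\gamma}dS\,dS)$, with $dS$ the surface
measure. For $d=2$, $\gamma=0$ these are exactly the operator and the spaces of
\cite{KB}.

The problem is to find orthonormal systems $\{\f_k\}$, $\{\psi_k\}$ and numbers
$\sigma_k>0$ such that $\Dm\f=\sum_k\sigma_k\langle\f,\f_k\rangle\psi_k$.
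We use the constants
\[
\mu=\frac d2,\qquad \lambda=\mu+\gamma,\qquad
c_\gamma=\int_{-1}^1(1-t^2)^\gamma dt,\qquad K=2c_\gamma|\Sp| ,
\]
and the notation $(x)_k=x(x+1)\cdots(x+k-1)$. Apart from $dS$, all measures on
spheres and on the manifold
$\Sigma=\{(\xi,\theta)\in\Sp\times\Sp:\xi\cdot\theta=0\}$ are the invariant
probability measures.

\section{Preliminaries}

\subsection{Harmonic polynomials}

We recall some standard formulas, see \cite{DX}. Let $P$ be a homogeneous
polynomial of degree $l$ in $d'$ variables. Its harmonic projection $\Pi P$ and
its harmonic expansion are
\begin{equation}\label{proj}
\Pi P=\sum_k\frac{(-1)^k|\xi|^{2k}\Delta^kP}{4^kk!\,(l+\frac{d'}2-1-k)_k},\qquad
P=\sum_k\frac{|\xi|^{2k}\,\Pi\Delta^kP}{4^kk!\,(l-2k+\frac{d'}2)_k},
\end{equation}
where $0\le 2k\le l$. In the Fischer product $(P,P')_F=[P(\partial)P'](0)$,
multiplication by a variable is adjoint to differentiation, and $\Pi$ is an
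orthogonal projection. If $U$ is harmonic of degree $l$, then
\begin{equation}\label{fisch}
\big\||\xi|^{2k}U\big\|_F^2=2^{l+2k}k!\,(d'/2)_{l+k}\int_{|\xi|=1}U^2d\xi .
\end{equation}
The squared norm of a tensor of rank $m$ is its squared Fischer norm divided by
$m!$. So, for $U$ harmonic of degree $s=m-2k$ in $\mathbb R^d$,
\begin{equation}\label{es}
\big||\theta|^{m-s}U(\theta)\big|^2=\frac1{e_s}\int_\Sp U^2d\theta,\qquad
e_s=\frac{m!}{2^mk!\,(\mu)_{m-k}} .
\end{equation}

Let $C_n^\lambda$ be the Gegenbauer polynomial. By the Funk--Hecke theorem and
Gegenbauer's connection formula \cite[Section 7.1]{AAR}, the integral operator
with kernel $C_n^\lambda(\xi\cdot\eta)/C_n^\lambda(1)$ on the unit sphere of
$\mathbb R^{d'}$ multiplies harmonics of degree $n-2k$ by
\begin{equation}\label{kappa}
\vartheta\,\frac{(\lambda+1-d'/2)_k(\lambda)_{n-k}}{k!\,(d'/2)_{n-k}},\qquad
\vartheta=\frac{n!}{(2\lambda)_n}.
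\end{equation}
We denote this positive number by $\kappa_{n-2k}$ for $d'=d$ and by
$\kappa'_{n-2k}$ for $d'=d-1$, suppressing the dependence on $n$.

\subsection{Polynomials in two vector variables}

For $a\ge b\ge0$ let $\Y_{a,b}$ be the space of real polynomials $Y(\xi,\theta)$
of bidegree $(a,b)$ annihilated by $\Delta_\xi$, $\Delta_\theta$,
$\partial_\xi\cdot\partial_\theta$ and $\xi\cdot\partial_\theta$. These are Weyl's
traceless tensors with Young diagram $(a,b)$. The space is zero if $d=3$ and
$b\ge2$. The remaining spaces are absolutely irreducible and pairwise inequivalent
$O(d)$-modules \cite[Section 10.2]{GW}. In each of them we fix a basis that is
orthonormal for
\begin{equation}\label{Ynorm}
\|Y\|^2=\frac{\|Y\|_F^2}{2^{a+b}(\mu)_a(\mu-\frac12)_b}.
\end{equation}
From now on $Y$ is an element of one of these bases. We use Schur's lemma in the
following form: objects obtained from two different basis elements by linear
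equivariant maps are orthogonal in every invariant inner product.

Put
\[
c=a-b,\qquad \rho=b+\frac{d-3}2,\qquad
Y_q=\frac{(c-q)!}{c!}(\theta\cdot\partial_\xi)^qY\quad(0\le q\le c).
\]
The operators $\theta\cdot\partial_\xi$ and $\xi\cdot\partial_\theta$ generate
$\mathfrak{sl}_2$ and preserve the joint kernel of $\Delta_\xi$, $\Delta_\theta$
and $\partial_\xi\cdot\partial_\theta$. Hence the polynomials $Y_q$ span this
kernel, and
\begin{equation}\label{sl2}
(\theta\cdot\partial_\xi)Y_q=(c-q)Y_{q+1},\quad
(\xi\cdot\partial_\theta)Y_q=qY_{q-1},\quad
\|Y_q\|_F^2=\tbinom cq^{-1}\|Y\|_F^2 .
\end{equation}
The Fischer orthogonal complement of this kernel is the ideal generated by
$|\xi|^2$, $|\theta|^2$ and $\xi\cdot\theta$. By induction on the degree, all
polynomials are therefore spanned by the products of the $Y_q$ with monomials in
these three quantities.

\section{Harmonic and orthogonal polynomials}

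For $0\le p\le c$ and $t\ge0$ set
\[
[p,t]=(\xi\cdot\theta)^tY_p,\qquad F_{p,t}=\Pi_\xi\Pi_\theta[p,t].
\]
Whenever a pair $(p,t)$ is present, $(l,s)$ denotes the bidegree of $F_{p,t}$:
\[
l=a-p+t,\qquad s=b+p+t .
\]
For $b\le j\le a$ define $Z_j$ on $\Sigma$ as follows. Restrict
$Y_{a-j}(\cdot,\theta)$ to the hyperplane $\theta^\perp$ and take its harmonic
projection there. Thus $Z_j(\cdot,\theta)$ is a spherical harmonic of degree $j$
on $\Sp\cap\theta^\perp$.

The decomposition in part (a) below is known, and closely related constants are
computed in \cite{DER}. We include a direct proof in our normalization.

\begin{theorem}\label{harm}
{\rm(a)} The polynomials $F_{p,t}$, for all $a,b,Y,p,t$, form a basis of the
polynomials that are harmonic in both $\xi$ and $\theta$. They are orthogonal in
$L_2(\Sp\times\Sp)$, with squared norms
\begin{equation}\label{nu}
\nu_{p,t}=\frac{t!\,(b+\mu-1)_t\,(a+b+d-2)_t\,(\mu)_{a+t}\,(\mu-\frac12)_b}
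{4^t\binom cp(a-p+\mu-1)_t\,(b+p+\mu-1)_t\,(\mu)_l\,(\mu)_s}.
\end{equation}
{\rm(b)} On $\Sigma$ we have $F_{p,t}=\sum_qu^{p,t}_qY_q$. Here, for $q=p+t-2k\ge0$
and $0\le k\le t$,
\begin{equation}\label{u}
u^{p,t}_q=\frac{(-1)^kt!}{2^t(s+\mu-1-k)_k}\sum_{h=0}^{\min(c-p,\,t-k)}
\frac{(-1)^h\binom{c-p}h\binom{p+h}q}{(l+\mu-1-h)_h\,(t-k-h)!},
\end{equation}
and the other coefficients are zero.

\noindent{\rm(c)} On $\Sigma$ we have $Y_q=\sum_jv_{qj}Z_j$. Here, for
$j=a-q-2k\ge b$ and $k\ge0$,
\begin{equation}\label{v}
v_{qj}=\frac{(-1)^k(c-q)!}{4^kk!\,(j-b)!\,(j+\mu-\frac12)_k},
\end{equation}
and the other coefficients are zero. The $Z_j$ are orthogonal in $L_2(\Sigma)$,
with squared norms
\begin{equation}\label{z}
z_j=\frac{(j-b)!\,(a-j)!\,(2\rho)_{j-b}\,(c+2\rho+1)_{j-b}}
{4^{j-b}\,c!\,(\rho)_{j-b}\,(\rho+1)_{j-b}} .
\end{equation}
For $\rho=0$ and $k\ge1$ the quotient $(2\rho)_k/(\rho)_k$ means $2$.
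\end{theorem}

\begin{proof}
From (\ref{sl2}) and the product rule,
\begin{equation}\label{lap}
\begin{aligned}
\Delta_\xi[p,t]&=2t(c-p)[p+1,t-1]+t(t-1)|\theta|^2[p,t-2],\\
\Delta_\theta[p,t]&=2tp\,[p-1,t-1]+t(t-1)|\xi|^2[p,t-2],\\
\partial_\xi\cdot\partial_\theta[p,t]&=t(a+b+d+t-1)[p,t-1].
\end{aligned}
\end{equation}

(a) The $F_{p,t}$ span by Section 3.2, because $\Pi_\xi\Pi_\theta$ annihilates
the multiples of $|\xi|^2$ and $|\theta|^2$. For fixed $Y$, different pairs
$(p,t)$ have different bidegrees. Together with Schur's lemma this gives
orthogonality.

Let $t\ge1$, $P=[p,t]$, $L=l+\mu-2$ and $S=s+\mu-2$. By (\ref{proj}), modulo the
ideal $(|\xi|^2,|\theta|^2)$,
\[
\partial_\xi\cdot\partial_\theta F_{p,t}\equiv\partial_\xi\cdot\partial_\theta P
-\frac{\xi\cdot\partial_\theta\,\Delta_\xi P}{2L}
-\frac{\theta\cdot\partial_\xi\,\Delta_\theta P}{2S}
+\frac{(\xi\cdot\theta)\Delta_\xi\Delta_\theta P}{4LS}.
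\]
By (\ref{sl2}) and (\ref{lap}) the right side is congruent to $tX_t[p,t-1]$, where
\begin{align*}
X_t={}&a+b+d+t-1-\frac{(c-p)(p+1)+t-1}L-\frac{p(c-p+1)+t-1}S\\
&+\frac{(t-1)\big((c-p)(p+1)+S\big)}{LS}\\
={}&\frac{(b+\mu+t-2)(a+\mu+t-1)(a+b+d+t-3)}{LS}.
\end{align*}
Since $\partial_\xi\cdot\partial_\theta F_{p,t}$ is harmonic in both variables, it
equals $tX_tF_{p,t-1}$. Hence
\[
\|F_{p,t}\|_F^2=(F_{p,t},[p,t])_F
=(\partial_\xi\cdot\partial_\theta F_{p,t},[p,t-1])_F=tX_t\|F_{p,t-1}\|_F^2 .
\]
Iterate down to $F_{p,0}=Y_p$, use (\ref{Ynorm}) and (\ref{sl2}), and apply
(\ref{fisch}) in each variable. This gives (\ref{nu}).

(b) Iterating the first line of (\ref{lap}) modulo $|\theta|^2$, we find
\[
F_{p,t}=\sum_h\frac{(-1)^ht!\binom{c-p}h|\xi|^{2h}}
{2^h(t-h)!\,(l+\mu-1-h)_h}\,\Pi_\theta[p+h,t-h].
\]
Write $p'=p+h$ and $t'=t-h$. The second line of (\ref{lap}) gives
\[
\Delta_\theta^k[p',t']=\sum_i\binom ki
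\frac{2^i\,p'!\,t'!\,|\xi|^{2k-2i}}{(p'-i)!\,(t'-2k+i)!}\,[p'-i,t'-2k+i].
\]
Only the term $i=2k-t'$ survives on $\Sigma$. So there
\[
\Pi_\theta[p',t']=\sum_k\frac{(-1)^kt'!}{2^{t'}(t'-k)!\,(s+\mu-1-k)_k}
\binom{p'}{2k-t'}Y_{p+t-2k},
\]
and (\ref{u}) follows.

(c) The Laplacian of $\theta^\perp$ is $\Delta_\xi-(\theta\cdot\partial_\xi)^2$.
It sends $Y_q$ to $-(c-q)(c-q-1)Y_{q+2}$. Now (\ref{proj}) with $d'=d-1$ gives
(\ref{v}), and also
\[
Z_j=Y_{a-j}+\alpha_jY_{a-j+2}+\cdots,\qquad
\alpha_j=\frac{(j-b)(j-b-1)}{2(2j+d-5)},
\]
with $\alpha_b=\alpha_{b+1}=0$. The $Z_j$ are orthogonal because they are
spherical harmonics of different degrees.

The vector field $J=\theta\cdot\partial_\xi-\xi\cdot\partial_\theta$ rotates the
frame $(\xi,\theta)$ in its own plane. This preserves the measure of $\Sigma$, so
$J$ is skew-symmetric. We have $JY_q=(c-q)Y_{q+1}-qY_{q-1}$. Comparing the
coefficients of $Y_{a-j-1}$ and $Y_{a-j+1}$, we get
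\[
JZ_j=-(a-j)Z_{j+1}+\eta_jZ_{j-1}+(\text{multiples of }Z_{j-3},Z_{j-5},\dots),
\]
where, for $j>b$,
\begin{align*}
\eta_j&=j-b-(a-j+2)\alpha_j+(a-j)\alpha_{j+1}\\
&=\frac{(j-b)(a+j+d-3)}{2j+d-3}\cdot\frac{j+b+d-4}{2j+d-5}.
\end{align*}
The last fraction means $1$ when $j=b+1$. Skew-symmetry gives
$\eta_jz_{j-1}=(a-j+1)z_j$.

Finally, $Z_b=Y_c$. This polynomial is harmonic of degree $b$ in $\xi$, satisfies
$(\theta\cdot\partial_\xi)Y_c=0$, and is harmonic of degree $a$ in $\theta$.
Applying (\ref{fisch}) first in $\theta^\perp$ and then in the variable $\theta$,
we get $z_b=\|Y\|^2=1$. The recurrence now gives (\ref{z}).
\end{proof}

\subsection{Cone-beam transform of orthogonal polynomials}

We use the method of ridge polynomials, which is familiar from the scalar and
vector cases \cite{Ma,Xu,DKS}. Let $V_n\subset L_2(\B,w)$ consist of the
polynomials of degree at most $n$ that are orthogonal to all polynomials of
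degree less than $n$. Let $\mathbf V_n$ consist of the fields with components in
$V_n$, so that $\mathbf L_2=\bigoplus_n\mathbf V_n$.

Let $R_n$ be the positive multiple of $C_n^\lambda$ for which
$R_\xi(x)=R_n(x\cdot\xi)$, $\xi\in\Sp$, has norm one in $L_2(\B,w)$. Put
\[
\hat f(\xi)=\langle f,R_\xi\rangle\quad(f\in V_n),\qquad
R^*U=\int_\Sp U(\xi)R_\xi\,d\xi .
\]
Both operations act on tensor fields componentwise. For a function $\varphi$ on
$\Sigma$, let $\varphi_j(\cdot,\theta)$ be its spherical harmonic component of
degree $j$ on $\Sp\cap\theta^\perp$. Define
\[
[\Psi_n\varphi](\beta,\theta)=c_\gamma\,(\beta\cdot\theta)|\beta\cdot\theta|^{2\gamma}
\sum_{j=n,n-2,\dots}\frac1{\kappa'_j}
\int_{\Sp\cap\theta^\perp}R_n(\beta\cdot\xi)\varphi_j(\xi,\theta)\,d\xi .
\]

\begin{theorem}\label{ridge}
{\rm(a)} If $U$ is harmonic of degree $l\in\{n,n-2,\dots\}$, then $R^*U\in V_n$,
$\widehat{R^*U}=\kappa_lU$, and $\langle f,R^*U\rangle=\int\hat fU\,d\xi$ for
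$f\in V_n$. The functions $R^*U$ span $V_n$.

\noindent{\rm(b)} The operator $\Dm$ is bounded, and the spaces $\Dm\mathbf V_n$
are mutually orthogonal. If $\f\in\mathbf V_n$ and $\varphi=\hat\f|_\Sigma$, then
\begin{equation}\label{data}
\Dm\f=\Psi_n\varphi,\qquad
\|\Dm\f\|^2=K\sum_j\frac{\|\varphi_j\|^2_{L_2(\Sigma)}}{\kappa'_j}.
\end{equation}
\end{theorem}

\begin{proof}
For a subspace $L\subset\mathbb R^d$, let $E_L$ average a function with weight $w$
over the sections of $\B$ orthogonal to $L$. It is an orthogonal projection in
$L_2(\B,w)$. Over the section through $y\in L$, a monomial of degree $k$ in the
coordinates of $L^\perp$ has mean zero for odd $k$, and mean
$\mathrm{const}\cdot(1-|y|^2)^{k/2}$ for even $k$. Thus $E_L$ does not raise
polynomial degrees. Being self-adjoint, it preserves each $V_n$.

(a) The image of $w\,dx$ under $x\mapsto x\cdot\xi$ is a multiple of
$(1-t^2)^{\lambda-1/2}dt$. If $P$ has degree less than $n$, then
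$\langle R_\xi,P\rangle=\langle R_\xi,E_{\mathbb R\xi}P\rangle=0$. So $R_\xi\in V_n$,
and $R_\xi$ spans $E_{\mathbb R\xi}V_n$. Consequently
$E_{\mathbb R\xi}R_\eta=\langle R_\eta,R_\xi\rangle R_\xi$. Letting $x\to\xi$, where
the section shrinks to a point, we get
\[
\langle R_\eta,R_\xi\rangle=C_n^\lambda(\xi\cdot\eta)/C_n^\lambda(1).
\]
The formulas in (a) follow from this and (\ref{kappa}). In particular $R^*$ is
injective on the sum of the harmonics of degrees $n,n-2,\dots$. This sum has
the same dimension as $V_n$.

(b) By (\ref{D}),
\[
[\Dm\f](\beta,\theta)=c_\gamma(\beta\cdot\theta)|\beta\cdot\theta|^{2\gamma}\,
[E_{\theta^\perp}\f(\cdot,\theta)](\beta).
\]
The projection $\beta\mapsto y\in\theta^\perp$ is two-to-one, and
$dy=|\beta\cdot\theta|\,dS(\beta)$. The image of $w\,dx$ in $\theta^\perp$ is
$c_\gamma(1-|y|^2)^{\gamma+1/2}dy$. Therefore
\begin{equation}\label{avg}
\|\Dm\f\|^2=K\int_\Sp\|E_{\theta^\perp}\f(\cdot,\theta)\|^2_{L_2(\B,w)}\,d\theta .
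\end{equation}
This proves boundedness and orthogonality.

For $\f\in\mathbf V_n$, the function $E_{\theta^\perp}\f(\cdot,\theta)$ is an
orthogonal polynomial of degree $n$ on the ball of $\theta^\perp$ for the image
measure. The parameters $(d-1,\gamma+\frac12)$ give the same $\lambda$ and the
same $R_n$. For $\xi\perp\theta$, the inner product of this function with $R_\xi$
is $\hat\f(\xi,\theta)$. Part (a), applied in $\theta^\perp$, gives (\ref{data}).
\end{proof}

\section{Construction of the solenoidal basis and SVD}

Given $n\ge0$ and $a\ge b\ge0$, let $\mathcal T$ be the set of pairs $(p,t)$ with
$0\le p\le c$ and $t\ge0$ for which $n-l$ and $m-s$ are even and nonnegative.
Let $Q=\{q:(q,0)\in\mathcal T\}$. This set is empty unless
$a+b\equiv n+m\pmod2$, and in that case
\begin{equation}\label{Q}
Q=\{q:\ \max(0,a-n)\le q\le\min(a,m)-b,\quad q\equiv m-b\ (\mathrm{mod}\ 2)\}.
\end{equation}
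Call $(n,a,b)$ \emph{admissible} if $Q\ne\emptyset$ and $\Y_{a,b}\ne0$. Then
$b\le m$, $a\le n+m$, and
\[
Q=\{q_0,q_0+2,\dots,q_0+2r-2\},\qquad r\le[m/2]+1 .
\]
For an admissible triple define two $r\times r$ matrices by
\begin{equation}\label{AG}
A_{qq'}=\sum_{(p,t)\in\mathcal T}\frac{\kappa_le_s}{\nu_{p,t}}\,u^{p,t}_qu^{p,t}_{q'},
\qquad
G_{qq'}=\sum_j\frac{z_j}{\kappa'_j}\,v_{qj}v_{q'j},\qquad q,q'\in Q,
\end{equation}
where $j=a-q_0,a-q_0-2,\dots$ and $j\ge b$. All the entries are given by
(\ref{es}), (\ref{kappa}) and (\ref{nu})--(\ref{z}). For each basis element
$Y\in\Y_{a,b}$ define
\begin{equation}\label{sg}
\boldsymbol\Phi_{p,t}=R^*\big[|\theta|^{m-s}F_{p,t}\big],\qquad
\s_q=\sum_{(p,t)\in\mathcal T}\frac{e_su^{p,t}_q}{\nu_{p,t}}\,\boldsymbol\Phi_{p,t},
\qquad g_q=\Psi_nY_q .
\end{equation}

\begin{remark}
With $n=l+2k$ and the Jacobi polynomial $P_k=P_k^{(\gamma,\,l+\mu-1)}$,
\[
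\boldsymbol\Phi_{p,t}(x,\theta)=\kappa_lR_n(1)\,\frac{P_k(2|x|^2-1)}{P_k(1)}\,
|\theta|^{m-s}F_{p,t}(x,\theta).
\]
Indeed, both sides lie in $\mathbf V_n$ \cite[Section 5.2]{DX} and agree for
$x\in\Sp$. An element $f\in V_n$ is determined by $f|_\Sp=R_n(1)\hat f$.
\end{remark}

\begin{lemma}\label{basis}
The matrices $A$ and $G$ are positive definite, and
\[
\langle\s_q,\s_{q'}\rangle=A_{qq'},\qquad\langle g_q,g_{q'}\rangle=KG_{qq'}.
\]
The fields $\s_q$ belonging to different $(n,a,b,Y)$ are orthogonal, and so are
the functions $g_q$. For every polynomial field $\f$,
\begin{equation}\label{bi}
\Dm\f=\sum_{n,a,b,Y}\ \sum_{q\in Q}\langle\f,\s_q\rangle\,g_q .
\end{equation}
The closed span of the $\s_q$ is $(\ker\Dm)^\perp$, and it is the space of all
solenoidal fields in $\mathbf L_2$.
\end{lemma}

\begin{proof}
Fix $n$. By Theorems \ref{harm}(a) and \ref{ridge}(a) and by (\ref{es}), the
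fields $\boldsymbol\Phi_{p,t}$, for all $a,b,Y$ and $(p,t)\in\mathcal T$, form an
orthogonal basis of $\mathbf V_n$. Here triples with $Q=\emptyset$ are included.
Moreover,
\[
\|\boldsymbol\Phi_{p,t}\|^2=\frac{\kappa_l\nu_{p,t}}{e_s},\qquad
\hat{\boldsymbol\Phi}_{p,t}|_\Sigma=\kappa_l\sum_qu^{p,t}_qY_q .
\]
If $u^{p,t}_q\ne0$, then (\ref{u}) shows that $q\le c$, that $q\equiv s-b\pmod 2$,
and that $a-l=p-t\le q\le p+t=s-b$. So $q\in Q$.

It follows that $A$ is the Gram matrix of the $\s_q$, and that
$\langle\boldsymbol\Phi_{p,t},\s_q\rangle=\kappa_lu^{p,t}_q$. By linearity,
\begin{equation}\label{restr}
\hat\f|_\Sigma=\sum_{a,b,Y}\sum_{q\in Q}\langle\f,\s_q\rangle Y_q,\qquad
\f\in\mathbf V_n .
\end{equation}
The terms of $A$ with $t=0$ form a positive diagonal matrix, so $A>0$. Hence each
$Y_q$, $q\in Q$, has the form $\hat\f|_\Sigma$. Theorems \ref{ridge}(b) and
\ref{harm}(c) now give (\ref{bi}) and the Gram matrix of the $g_q$. The matrix
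$(v_{qj})$ is triangular with $v_{q,a-q}=1$, so $G>0$. The orthogonality statements
follow from Theorem \ref{ridge}(b) and Schur's lemma. Thus the $g_q$ are linearly
independent, and the $\s_q$ span a dense subspace of $(\ker\Dm)^\perp$.

For $m=0$ the kernel is zero by (\ref{data}), so let $m\ge1$. The solenoidal
fields form the orthogonal complement of the fields
$w^{-1}\theta\cdot\partial_x\mathbf v$, where $\mathbf v$ is smooth, has rank $m-1$
and has compact support in $\B$. These fields lie in $\ker\Dm$. It remains to
show that their closure contains every $\f\in\mathbf V_n\cap\ker\Dm$.

Up to a constant, $\hat\f$ is the polynomial
$\int\f(x,\theta)(x\cdot\xi)^nw\,dx$ of bidegree $(n,m)$. By (\ref{data}) it
vanishes on the real cone $\xi\cdot\theta=0$. Hence it is divisible by the
irreducible indefinite form $\xi\cdot\theta$. In particular $\f=0$ if $n=0$.

Let $n\ge1$ and $w_1=(1-|x|^2)w$. By Theorem \ref{ridge}(a) for the weight $w_1$,
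there is a field $\mathbf v$ of rank $m-1$, whose components are orthogonal
polynomials of degree $n-1$ for $w_1$, such that
\[
\int\f(x,\theta)(x\cdot\xi)^nw\,dx
=-n\,(\xi\cdot\theta)\int\mathbf v(x,\theta)(x\cdot\xi)^{n-1}w_1\,dx .
\]
The field $w^{-1}\theta\cdot\partial_x(w_1\mathbf v)$ is a polynomial of degree at
most $n$. Integration by parts shows that it lies in $\mathbf V_n$ and has the same
moments as $\f$. So it equals $\f$.

Finally, multiply $w_1\mathbf v$ by a compactly supported cutoff that equals $1$
for $|x|\le1-\epsilon$ and has gradient $O(1/\epsilon)$. This changes $\f$ by a
uniformly bounded field supported in $|x|\ge1-\epsilon$. The change tends to zero
in $\mathbf L_2$.
\end{proof}

\begin{theorem}\label{svd}
Let $d\ge3$, $m\ge0$ and $\gamma>-1$. For each admissible $(n,a,b)$, let
$\Lambda_0\ge\dots\ge\Lambda_{r-1}>0$ be the eigenvalues of the matrix $GA$ given by
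{\rm(\ref{AG})}. Let $x^h$ be corresponding eigenvectors, orthonormal for the form
$x^TAx$. For each basis element $Y\in\Y_{a,b}$ put
\begin{equation}\label{triple}
\sigma_h=\sqrt{K\Lambda_h},\qquad \f_h=\sum_{q\in Q}x^h_q\,\s_q,\qquad
\psi_h=\frac1{\sigma_h}\sum_{q\in Q}(Ax^h)_q\,g_q .
\end{equation}
Then the polynomial fields $\f_h$, for all $(n,a,b,Y,h)$, form an orthonormal basis
of the solenoidal subspace of $\mathbf L_2$. The functions $\psi_h$ are
orthonormal, and
\begin{equation}\label{SVD}
\Dm\f=\sum_{n,a,b,Y}\ \sum_{h=0}^{r-1}\sigma_h\langle\f,\f_h\rangle\,\psi_h,
\qquad\f\in\mathbf L_2 .
\end{equation}
The range of $\Dm$ consists of the series $\sum y_h\psi_h$ with
$\sum y_h^2/\sigma_h^2<\infty$. The solenoidal part of $\f$ is
\begin{equation}\label{inv}
\frac1K\sum_{n,a,b,Y}\ \sum_{q,q'\in Q}\big((GA)^{-1}\big)_{qq'}\,
\langle\Dm\f,g_{q'}\rangle\,\s_q .
\end{equation}
\end{theorem}

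\begin{proof}
The matrix $GA$ is self-adjoint and positive for the form $x^TAx$, so the vectors
$x^h$ exist. By Lemma \ref{basis} the $\f_h$ form an orthonormal basis of the
solenoidal subspace, which is $(\ker\Dm)^\perp$. By (\ref{bi}),
$\Dm\sum x_q\s_q=\sum(Ax)_qg_q$. Hence $\Dm\f_h=\sigma_h\psi_h$, and
\[
\langle\Dm\f_h,\Dm\f_{h'}\rangle=K(x^h)^TAGAx^{h'}=\sigma_h^2\delta_{hh'} .
\]
This proves (\ref{SVD}) and the description of the range. If $\sum x_q\s_q$ is the
component of $\f$ belonging to $(n,a,b,Y)$, then
$\langle\Dm\f,g_q\rangle=K(GAx)_q$. This proves (\ref{inv}).
\end{proof}

Formula (\ref{inv}) requires no eigenvalues. Each $\sigma_h$ occurs $\dim\Y_{a,b}$
times. Let $d_l$ be the dimension of the harmonics of degree $l$ in $\mathbb R^d$,
with $d_l=0$ for $l<0$. Counting in Theorem \ref{harm}(a) gives
\[
\dim\Y_{a,b}=d_ad_b-d_{a-1}d_{b-1}-d_{a+1}d_{b-1}+d_ad_{b-2}.
\]

\begin{remark}
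Theorem \ref{ridge} also holds for $d=2$, with $\kappa'_j=1$. Let $\phi$ and
$\phi'$ be the polar angles of $\xi$ and $\theta$. The complex fields with
$\hat\f=e^{\mathrm i(n-2k+2p)\phi+\mathrm i(m-2p)\phi'}$ are orthogonal, with squared
norms $2^m/\big(\binom mp\kappa_{|n-2k+2p|}\big)$. For fixed $k$ the functions
$\hat\f$ agree on $\Sigma$ up to sign. Hence
\[
\sigma_{n,k}^2=\frac K{2^m}\sum_{p=k-n}^k\binom mp\kappa_{|n-2k+2p|},
\qquad0\le k\le n+m .
\]
For $\gamma=0$ we have $K=8\pi$ and $\kappa_l=1/(n+1)$, and these are the singular
values of \cite{KB}. The matrix $A$ generalizes this partial binomial sum.
\end{remark}

\begin{example}
Let $m=1$. All matrices have order one, and there are two families of singular
values. For $b=1$, $1\le a\le n$ and $a\equiv n\pmod2$,
\[
\sigma^2=\frac{K\kappa_a}{d-1}\sum_j\frac{z_jv_{0j}^2}{\kappa'_j}.
\]
For $b=0$, $1\le a\le n+1$ and $a\equiv n+1\pmod 2$, with $\kappa_{n+2}=0$,
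\[
\sigma^2=\frac{Ka}{2a+d-2}\Big(\kappa_{a-1}+\frac{a\,\kappa_{a+1}}{a+d-2}\Big)
\sum_j\frac{z_jv_{1j}^2}{\kappa'_j}.
\]
\end{example}

\begin{example}
Let $d=3$, $\gamma=0$ and $m=n=2$, so that $K=16\pi$. For $(a,b)=(2,0)$,
\[
A=\frac1{630}\begin{pmatrix}55&20\\20&34\end{pmatrix},\quad
G=\frac2{15}\begin{pmatrix}23&-10\\-10&20\end{pmatrix},\quad
\Lambda=\frac{103\pm\sqrt{1201}}{630},
\]
each with multiplicity $5$. The other admissible pairs are $(0,0)$, $(4,0)$ and
$(3,1)$. They give $\Lambda=\frac29,\frac{10}{189},\frac2{21}$, with
multiplicities $1,9,7$. As a check, the sum of all these eigenvalues is
$3=\dim E_{\theta^\perp}V_2$, as (\ref{avg}) requires.
\end{example}

\section{Estimates of the singular values}

The sign $\asymp$ denotes two-sided bounds with positive constants that depend
only on $d$, $m$ and $\gamma$. For matrices it refers to quadratic forms.

\begin{theorem}\label{size}
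Let $(n,a,b)$ be admissible and $0\le h<r$. Put $q=q_0+2h$ and
$\varepsilon=1-a/(n+m+1)$. Then
\[
\sigma_h^2\asymp\frac1{n+1}\times
\begin{cases}
\varepsilon^{\min(q,\gamma)},&q\ne\gamma,\\
\varepsilon^{\gamma}\log(2/\varepsilon),&q=\gamma .
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $D=n+m+1-a\ge1$. Stirling's formula in (\ref{kappa}) gives
\[
\kappa_l\asymp\vartheta\big((n-l+1)(n+1)\big)^\gamma,\qquad
\kappa'_j\asymp\vartheta\big((n-j+1)(n+1)\big)^{\gamma+1/2}.
\]

\emph{The matrix $A$.} On $\mathcal T$ the numbers $b,p,t$ and $|l-a|$ are at most
$m$. Hence $n-l+1\asymp D$, and (\ref{nu}), (\ref{u}) give $\nu_{p,t}\asymp1$ and
$u_q^{p,t}=O(1)$. Using the terms with $t=0$ for the lower bound, we get
\begin{equation}\label{Aest}
A\asymp\vartheta\,D^\gamma(n+1)^\gamma I .
\end{equation}

\emph{The matrix $G$.} We claim that
\begin{equation}\label{Gest}
G\asymp\frac{\operatorname{diag}(S_q)}{\vartheta\,(n+1)^{\gamma+1/2}},\qquad
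S_q=\frac1{a+1}\sum_{M=1}^{a+1}\Big(\frac M{a+1}\Big)^{q-1/2}(D+M)^{-\gamma-1/2}.
\end{equation}
For bounded $a$ this holds because $n-j+1\asymp D$ and only finitely many
positive definite matrices $\big(\sum_jz_jv_{qj}v_{q'j}\big)$ occur.

Let $a$ be large. Write $j=a-q_0-2i$, so that $n-j+1\asymp D+i$. Put $j'=j-b$ and
$\omega_i=z_jv_{q_0j}^2$. By (\ref{v}) and (\ref{z}),
\begin{align*}
\omega_i={}&\frac{\Gamma(\rho+1)^2(c-q_0)!^2}{c!\,\Gamma(c+2\rho+1)}\cdot
\frac{(2\rho)_{j'}(\rho+1)_{j'}}{j'!\,(\rho)_{j'}}\\
&\times\frac{(2i+q_0)!}{4^i\,i!^2}\cdot
\frac{\Gamma\big(2(j'+i+\rho)+q_0+1\big)}{4^{j'+i}\,\Gamma(j'+i+\rho+1)^2}.
\end{align*}
Stirling's formula, applied to each factor, gives
\begin{equation}\label{om}
\omega_i\asymp\frac1a\Big(\frac{j+1}a\Big)^{2\rho}
\Big(\frac{(i+1)(a-i)}{a^2}\Big)^{q_0-1/2}.
\end{equation}
For use in Section 7, note that for fixed $b,q_0$ the ratio of the two sides
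has a positive limit as $i,j\to\infty$. It also has a positive limit as
$a\to\infty$ with $i$ fixed.

Next, (\ref{v}) gives $v_{q_0+2h,j}=(-1)^hv_{q_0j}P_h(i)$, where
\begin{equation}\label{P}
P_h(i)=\prod_{g=0}^{h-1}\frac{a^2\,(y_i-y_g)}{(c-q_0-2g)(c-q_0-2g-1)},\qquad
y_i=\frac{4i(c-q_0+\rho-i)}{a^2}.
\end{equation}
Thus, after conjugation by $\operatorname{diag}((-1)^h)$, the form of $G$ is
\[
\sum_i\frac{\omega_i}{\kappa'_j}\Big(\sum_hx_hP_h(i)\Big)^2 .
\]
Since $P_h(i)=O\big(((i+1)/a)^h\big)$, the upper bound in (\ref{Gest}) follows.

For the lower bound take an integer $1\le M\le a/(8r)$ and the $r$ nodes
$i=M,2M,\dots,rM$. At these nodes the numbers $ay_i/M$ are uniformly bounded and
uniformly separated. The numbers $ay_g/M$, $g<r$, are also bounded. So the
matrix $\big((a/M)^hP_h(i)\big)$ has bounded entries. Its determinant is a
Vandermonde determinant times $1+O(1/a)$, and is bounded away from zero. Hence
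\[
\sum_{i=M,2M,\dots,rM}\Big(\sum_hx_hP_h(i)\Big)^2\asymp\sum_hx_h^2\,(M/a)^{2h}.
\]
At each of these nodes,
\[
\vartheta\,(n+1)^{\gamma+1/2}\,\omega_i/\kappa'_j\asymp
a^{-1}(M/a)^{q_0-1/2}(D+M)^{-\gamma-1/2}.
\]
Sum over $M$; each $i$ is used at most $r$ times. The part $M\le a/(8r)$ of $S_q$
is comparable to the whole sum, because its terms change by a bounded factor when
$M$ does. This proves (\ref{Gest}).

\emph{Conclusion.} By (\ref{Aest}), (\ref{Gest}) and the minimax principle, the
$\sigma_h^2$ are comparable to the numbers $D^\gamma(n+1)^{-1/2}S_q$ arranged in
decreasing order. If $D>a$, then $\varepsilon>1/2$, $D\asymp n+1$ and
$S_q\asymp D^{-\gamma-1/2}$. If $D\le a$, then $a\asymp n+1$ and
\[
S_q\asymp a^{-q-1/2}\Big(D^{q-\gamma}+\sum_{M=D}^aM^{q-\gamma-1}\Big).
\]
In both cases we obtain the expression in the theorem. Up to a constant factor
it is nonincreasing in $q$, so the ordering is as stated.
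\end{proof}

\begin{corollary}
The operator $\Dm$ is compact. Let $\sigma_{(1)}\ge\sigma_{(2)}\ge\cdots$ be its
singular values, repeated according to multiplicity. For $k\ge2$,
\[
\sigma_{(k)}^2\asymp
\begin{cases}
k^{-1/d},&\gamma>-1/d,\\
(k^{-1}\log k)^{1/d},&\gamma=-1/d,\\
k^{-(1+\gamma)/(d-1)},&-1<\gamma<-1/d .
\end{cases}
\]
\end{corollary}

\begin{proof}
A pair $(n,a)$ carries $O((a+1)^{d-2})$ singular values. This order is attained,
with $b=0$, when $m\le a\le n+m$ and $a\equiv n+m\pmod 2$.

Let $\gamma<0$. The number of singular values of degree $n$ with
$\varepsilon^\gamma/(n+1)\ge1/T$ is then of order
$n^{d-1}\min\big(1,(T/n)^{1/|\gamma|}\big)$ for $n$ up to a bound of order
$T^{1/(1+\gamma)}$, and is zero beyond it. The sum over $n$ is of order $T^d$,
$T^d\log T$ or $T^{(d-1)/(1+\gamma)}$ in the three cases.

For $\gamma\ge0$ we have $\sigma_h^2=O\big(\varepsilon^{-1/(2d)}/(n+1)\big)$ always,
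and $\sigma_h^2\asymp1/(n+1)$ for $a\le n/2$. So the count is again of order $T^d$.
\end{proof}

\section{The algebraic degree of the singular values}

Let $\gamma=0$. Then $K$ is a rational multiple of a power of $\pi$, and $A$, $G$
are rational matrices. In the plane all the numbers $\sigma^2/K$ are rational.
One might hope that a better basis would give a similar closed formula in every
dimension. The next theorem excludes this. A Galois obstruction of the same kind
was observed by Rim \cite{Ri} for small instances of a discrete Radon transform.

\begin{theorem}\label{galois}
Let $\gamma=0$, $d\ge3$, $m\ge2$ and $r=[m/2]+1$. Fix a sufficiently large $a$.
For all $n\equiv a+m\pmod2$ outside a set of density zero, the characteristic
polynomial of the matrix $GA$ of the triple $(n,a,0)$ has degree $r$, and its
Galois group over $\mathbb Q$ is the full symmetric group.

Consequently, for every $d\ge3$ and $m\ge0$, the largest algebraic degree of the
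numbers $\sigma^2/K$ is exactly $[m/2]+1$. All these numbers are expressible by
radicals if and only if $m\le7$.
\end{theorem}

We use two classical results.
\begin{itemize}
\item[(GK)] If all minors of a square matrix are positive, then its eigenvalues
are real and simple, and every eigenvector has a nonzero first coordinate
(Gantmacher--Krein; see \cite[Chapter 5]{Pi}).
\item[(H)] A separable polynomial over $\mathbb Q(\delta)$ keeps its Galois group
when $\delta$ is specialized to a positive integer outside a set of density zero
(Hilbert; see \cite[Chapter 3]{Se}).
\end{itemize}

\begin{proof}
We treat the degree $n$ as a complex variable and compute the monodromy of the
eigenvalues near the poles of $G$.

\emph{Step 1: a family over $\mathbb Q(\delta)$.} Let $q_0\in\{0,1\}$ be the
parity of $m$. Take $b=0$, $a\ge m$ and $n=a-q_0+2\delta$ with an integer
$\delta\ge m$. Then $n\ge a+m$ and $Q=\{q_0,q_0+2,\dots,m\}$. The set $\mathcal T$
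does not depend on $n$, and $\kappa_l=\vartheta$ for all $l$.

Index the matrices by $h=(q-q_0)/2$ and conjugate $A$ and $G$ by
$\operatorname{diag}((-1)^h)$. Then $N_a=\vartheta A^{-1}$ is a rational matrix
independent of $n$. By (\ref{kappa}) and (\ref{P}), $G$ is a multiple of
\[
\mathcal G_a(\delta)=\Big(a\sum_{0\le i\le(a-q_0)/2}W_i(\delta)\,\omega_i\,
P_h(i)P_{h'}(i)\Big)_{h,h'=0}^{r-1},
\]
where
\[
W_i(\delta)=\frac{\Gamma(\delta+i+1)}{\Gamma(\delta+i+\frac32)}\cdot
\frac{\Gamma(a-q_0+\delta-i+\mu-\frac12)}{\Gamma(a-q_0+\delta-i+\mu)} .
\]
The quotients $W_i/W_0$ lie in $\mathbb Q(\delta)$, and $GA$ is a nonzero rational
multiple of $W_0^{-1}\mathcal G_aN_a^{-1}$. The Galois group over
$\mathbb Q(\delta)$ contains the monodromy group, and $W_0$ is single-valued. By
(H), it suffices to show that for large $a$ the roots $\zeta$ of
\begin{equation}\label{pencil}
\det\big(\mathcal G_a(\delta)-\zeta N_a\big)=0
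\end{equation}
are distinct for generic $\delta\in\mathbb C$ and have full symmetric monodromy.

\emph{Step 2: the limit of $N_a$.} For $x\in\mathbb R^r$ put
\[
F_x=\sum_h(-1)^hx_h|\theta|^{m-q}Y_q,\qquad q=q_0+2h .
\]
By (\ref{restr}), $x^TA^{-1}x$ is the minimum of $\|\f\|^2$ over all
$\f\in\mathbf V_n$ with $\hat\f=F_x$ on $\Sigma$. By Theorem \ref{ridge}(a),
$\vartheta\|\f\|^2=\int|\hat\f(\xi,\cdot)|^2d\xi$. The constraint prescribes the
restriction of the tensor $\hat\f(\xi,\cdot)$ to $\xi^\perp$. The extension of least
norm is $F_x(\xi,\theta-(\theta\cdot\xi)\xi)$. On $\Sp$ this has degree at most
$a+m\le n$ in $\xi$ and the parity of $n$, so it is of the form $\hat\f$. Therefore
\[
x^TN_ax=\int_\Sp\big|F_x(\xi,\cdot)|_{\xi^\perp}\big|^2d\xi .
\]
This holds for every $Y\in\Y_{a,0}$ of norm one. Adding the identities for the real
and imaginary parts, we may take for $Y$ the normalized polynomial
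$(\xi_1+\mathrm i\xi_2)^a$. Then $Y_q$ is the same multiple of
$(\xi_1+\mathrm i\xi_2)^{a-q}(\theta_1+\mathrm i\theta_2)^q$.

As $a\to\infty$, the measure
$(\xi_1^2+\xi_2^2)^{a-m}d\xi\big/\!\int(\xi_1^2+\xi_2^2)^ad\xi$ tends to the uniform
probability measure on the circle $\xi_1^2+\xi_2^2=1$. The remaining factor of the
integrand is continuous, independent of $a$, and constant on that circle.
Evaluating it at $\xi=(1,0,\dots,0)$, we get $N_a\to N$, where
\[
x^TNx=\Big|\sum_hx_h\,\theta_2^{q_0+2h}(\theta_2^2+\dots+\theta_d^2)^{r-1-h}\Big|^2
\]
is a squared tensor norm in $\mathbb R^{d-1}$.

Identify $x$ with the polynomial $\sum x_hy^h$. The Bernstein polynomials
\[
B_h=y^h(1-y)^{r-1-h}
\]
correspond to the tensors
$\theta_2^{q_0+2h}(\theta_3^2+\dots+\theta_d^2)^{r-1-h}$. These are orthogonal, and
they are nonzero because $d\ge3$. So $N$ is diagonal and positive in the basis
$B_h$.

\emph{Step 3: the limit of $\mathcal G_a$ near a pole.} Fix $0\le k\le r-2$ and put
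$\delta=-k-1+\epsilon$, where $0<|\epsilon|\le1/4$.

For $i>k$ we have $W_i=O((ia)^{-1/2})$. Also $aW_i\to(\alpha(1-\alpha))^{-1/2}$ when
$i/a\to\alpha\in(0,\frac12)$, and then $P_h(i)\to y^h$ with $y=4\alpha(1-\alpha)$.
By (\ref{om}) and dominated convergence, the part $i>k$ of
$(\mathcal G_a)_{hh'}$ tends, uniformly in $\epsilon$, to
\[
H_{hh'}=C\int_0^1y^{h+h'+q_0-1}(1-y)^{\rho-1/2}dy,\qquad C>0 .
\]
The only exception is $q_0=h=h'=0$, where this part is $O(\log a)$. In that case
we let $H_{00}$ be a large real number, to be chosen in Step 4.

For $i\le k$, as $a\to\infty$ and $\epsilon\to0$,
\[
\epsilon\sqrt a\,W_i\to\frac{(1/2)_{k-i}}{\sqrt\pi\,(k-i)!}>0,\qquad
a^hP_h(i)\to4^h\,i(i-1)\cdots(i-h+1),
\]
and $a^{q_0+1/2}\omega_i$ has a positive limit. Also $P_h(i)=0$ for $h>i$. So the
part $i\le k$ vanishes unless $h,h'\le k$, and then it equals
\[
\epsilon^{-1}a^{-q_0-h-h'}\big(\Omega_{hh'}+o(1)\big).
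\]
Here $\Omega$ is a fixed matrix of order $k+1$. It is positive definite because
the limit of $\big(a^hP_h(i)\big)_{h,i\le k}$ is triangular and invertible.

We now make $\epsilon$ a function of a new variable $\tau$ so that
\begin{equation}\label{lim}
(\mathcal G_a)_{hh'}=\tau\,a^{2k-h-h'}\big(\Omega_{hh'}+o(1)\big)\,
\mathbf 1_{h,h'\le k}+H_{hh'}+o(1),\qquad a\to\infty,
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus\{0\}$. If $q_0+k>0$, take
$\epsilon=\tau^{-1}a^{-q_0-2k}$. The logarithmic term is then absent or is absorbed
in $o(a^{2k})$.

If $q_0=k=0$, then, uniformly in $a$,
\[
(\mathcal G_a)_{00}=\alpha_a/\epsilon+\beta_a+O(\epsilon),\qquad
\alpha_a\to\Omega_{00},\quad\beta_a\to+\infty .
\]
Indeed, $\epsilon$ times the term $i=0$ is holomorphic and uniformly bounded. The
$i$-th term, $i\ge1$, has $\epsilon$-derivative $O(i^{-2})$, since it is $O(1/i)$ and
$\partial_\epsilon\log W_i=O(1/i)$. At $\epsilon=0$ these terms are positive, and
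comparable to $1/i$ for $i\le a/4$. Take
$\epsilon=\alpha_a/(\Omega_{00}\tau+H_{00}-\beta_a)$. This tends to zero and gives
(\ref{lim}).

\emph{Step 4: an irreducible limit curve.} Put
\[
\chi_k(\zeta)=\det(H_{hh'}-\zeta N_{hh'})_{h,h'\ge k}.
\]
We claim that $\chi_k$ and $\chi_{k+1}$ have no common root. The polynomials $y^h$,
$h\ge k$, and $B_h$, $h\ge k$, are related by a unitriangular matrix. So we may
compute in the Bernstein basis. There the entries of $H$ are the moments of
order $h+h'$ of $y/(1-y)$ for a positive density on $(0,1)$. By Andr\'eief's
identity, each minor is an integral of a product of two generalized Vandermonde
determinants, so it is positive.

If $q_0=0$, the corner entry is instead $H_{00}$ plus a constant. The argument
then applies to the minors that avoid this entry. The other minors are linear in
$H_{00}$ with positive slope, and we choose $H_{00}$ so large that they are
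positive too.

Since $N$ is diagonal and positive, (GK) applies to the block $h,h'\ge k$ of
$N^{-1}H$. At a root of $\chi_k$, the symmetric matrix $(H-\zeta N)_{h,h'\ge k}$
therefore has a one-dimensional kernel, spanned by a vector $x$ with $x_k\ne0$.
Its adjugate is a nonzero multiple of $xx^T$. The first diagonal entry of the
adjugate is $\chi_{k+1}(\zeta)$, which proves the claim.

It follows that for each $C_0>0$ the curve
\begin{equation}\label{curve}
\chi_k(\zeta)+C_0\,\tau\chi_{k+1}(\zeta)=0
\end{equation}
is irreducible. Its degree in $\zeta$ is $r-k$, and its leading coefficient is
constant. Hence finitely many loops in the $\tau$-plane, with a common base point
and avoiding $0$ and the zeros of the discriminant, generate a transitive group of
permutations of its roots.

\emph{Step 5: monodromy.} For $0\le g\le k$ substitute $\zeta=a^{2g}\zeta'$ in
(\ref{pencil}), and divide row $h$ and column $h$ by $a^{\max(k-h,\,g)}$. By
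(\ref{lim}) the matrix tends to the sum of two blocks that overlap in one entry.
The first is $\tau\Omega$ on the indices $h,h'\le k-g$. The second lies on the
indices $h,h'\ge k-g$; it is $H-\zeta'N$ if $g=0$, and $-\zeta'N$ if $g\ge1$.

Take the Schur complement with respect to the indices $h<k-g$. Up to a nonzero
constant and a power of $\tau$, the limit determinant is as follows. For $g=0$ it
is the left side of (\ref{curve}), with a certain $C_0>0$. For $g\ge1$ it is
\[
(\zeta')^{\,r-k+g-1}(\zeta'-C_g\tau),\qquad C_g>0 .
\]

Let $\tau$ run along the loops of Step 4 for this $C_0$. By Rouch\'e's theorem,
for large $a$ equation (\ref{pencil}) has $r-k$ simple roots uniformly close to
those of (\ref{curve}). For each $g=1,\dots,k$ it also has exactly one root of the
form $a^{2g}(C_g\tau+o(1))$. These are all $r$ roots, and they are distinct. The
corresponding loops in the $\delta$-plane fix each of the $k$ large roots. They
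permute the other $r-k$ roots transitively.

Take $a$ large enough for all $k=0,\dots,r-2$. The case $k=0$ shows that the
monodromy group is transitive, which settles $r=2$. For $r\ge3$, the case $k=1$
shows that the stabilizer of a root is transitive on the other roots. So the group
is doubly transitive. The case $k=r-2$ supplies a transposition. A doubly
transitive group that contains one transposition contains all of them, so it is
the full symmetric group.

The last assertions follow because every matrix $GA$ is rational of order at most
$[m/2]+1$, and the symmetric group of degree $r$ is solvable exactly for $r\le4$.
\end{proof}

\section{Conclusion}

The planar SVD of \cite{KB} extends to all dimensions, ranks and Gegenbauer
weights, with the binomial sums replaced by explicit matrices of order at most
$[m/2]+1$. The decomposition gives the range, an inversion formula for the
solenoidal part, and the order of magnitude of every singular value. Already in
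the unweighted case, the remaining eigenvalue problem attains the largest
possible Galois group, in each dimension $d\ge3$ and each rank.

\end{document}
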